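# Choosing the shifts: a short proof of Weyl's theorem along integer Cantor sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burgin, Fragkos, Lacey, Mena and Reguera proved that an irrational polynomial in an integer with restricted digits and its digit sum is equidistributed modulo 1, uniformly over intervals of indices. We give a short proof from first principles. A maximum principle shows that van der Corput differencing may be performed with any finite set of digit strings, moved to high positions. A suitable choice of strings then removes all degenerate cases. We also deduce the polynomial mean ergodic and recurrence theorems of the same authors, in uniform versions.

## 1. Statement and background

Fix a base $b\ge 2$ and a digit set $D\subset\{0,\dots,b-1\}$ with $0\in D$ and $Q:=|D|\ge2$. Let
$$\mathcal C=\{0=k_0<k_1<k_2<\cdots\}$$
be the set of non-negative integers whose base $b$ digits all lie in $D$. Write $s(k)$ for the base $b$ digit sum, and put
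$$z(k)=(k,s(k))\in\mathbb Z^2 .$$
As usual $e(t)=e^{2\pi it}$, and $\mathbb E$ denotes an average over a finite set. The letter $I$ always denotes a finite interval of non-negative integers. Limits as $|I|\to\infty$ are taken over all such intervals, wherever they lie.

**Theorem 1** ([1, §4]). *If $p\in\mathbb R[x,y]$ has an irrational coefficient on some non-constant monomial, then*
$$\lim_{|I|\to\infty}\ \mathbb E_{n\in I}\,e\bigl(p(k_n,s(k_n))\bigr)=0 .$$

By Weyl's criterion, $p(k_n,s(k_n))$ is then uniformly distributed modulo 1, uniformly over intervals. The same follows for a vector of polynomials if every non-trivial integer combination of them satisfies the hypothesis. The hypothesis is necessary, since without it the sequence takes finitely many values modulo 1.

Theorem 1 is the central result of [1]. The polynomial recurrence and mean ergodic theorems of that paper rest on it.

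### Previous work

Coquet [4] proved polynomial equidistribution along $\mathcal C$. The version above, with the digit sum and uniformity over intervals, is due to Burgin, Fragkos, Lacey, Mena and Reguera [1]. Theirs is the only proof of it that I know.

That proof applies Cauchy–Schwarz over **all** pairs of digit strings of a given length. Some pairs give degenerate differences, to which the induction hypothesis does not apply. For example, if $p=\sqrt2\,y^2$, every pair with equal digit sums is degenerate. Such pairs have to be described and shown to be rare.

The related work of Holikov and Shalom [6], on polynomial averages along IP sets of integers, follows the same pattern. It uses the van der Corput lemma of Kra and Shalom [8], which averages over all pairs, and controls the degenerate pairs by Sperner's theorem.

### What is new

The new ingredient is Lemma 2, which lets us **choose** the shifts. It drives both the base case and the induction step, and it replaces the following parts of the earlier proof.

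| Issue | In [1] | Here |
|---|---|---|
| Linear phases | Reduction to $\gcd D=1$, a product formula, classification of exceptional frequencies | Use two shifts and Lemma 3 |
| Rational terms of higher degree | Partition into residue classes and Fourier expansion | Choose a shift divisible by the denominator |
| Describing degenerate differences | A lemma on polynomials over $\mathbb R/\mathbb Q$ confines them to a line | Choose shifts with distinct digit sums |
| Counting degenerate pairs | Three cases, one using Parseval's identity and dominated convergence | Only the diagonal remains |

Section 2 contains the whole proof and quotes no result beyond the Cauchy–Schwarz inequality. Like the proof in [1], it gives no rate of convergence. Section 3, which is not needed for Theorem 1, derives the two applications. The results of [1] on power savings and pair correlation, and its explicit descriptions of residue distributions, are not discussed.

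Several ideas are borrowed. The induction on irrational degree is Coquet's, as used in [1]. The block identity (1) and the expansion argument in Lemma 3 appear in [1]. The integers $u_h$ below are used there to prove the van der Corput property, by a criterion from [7]. Lemma 2 is modelled on the familiar maximum-principle proof of the Choquet–Deny theorem [3].

## 2. Proof of Theorem 1

Write $n$ in base $Q$, replace the digits $0,\dots,Q-1$ by the elements of $D$ in increasing order, and read the result in base $b$. This map is an increasing bijection onto $\mathcal C$, so it produces $k_n$. Hence $k_{Q^Lm+i}=b^Lk_m+k_i$ for $0\le i<Q^L$. The two summands occupy different digit positions, so for every $J\ge0$,
$$z(b^Jk_{Q^Lm+i})=z(b^{J+L}k_m)+z(b^Jk_i).\tag{1}$$

For bounded $f:\mathbb Z^2\to\mathbb C$, define
$$\|f\|_J=\sup_{w\in\mathbb Z^2}\ \limsup_{|I|\to\infty}\ \bigl|\mathbb E_{n\in I}\,f\bigl(w+z(b^Jk_n)\bigr)\bigr| .$$
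This is a translation-invariant seminorm, bounded by $\sup|f|$. By Cauchy–Schwarz, $\|f\|_J^2\le\bigl\||f|^2\bigr\|_J$. For a finite non-empty set $F\subset\mathcal C$, put
$$M_{J,F}f(w)=\mathbb E_{a\in F}\,f\bigl(w+z(b^Ja)\bigr),$$
and note that $z(b^Ja)=(b^Ja,\,s(a))$.

**Lemma 2 (free choice of shifts).** *As $J\to\infty$, the numbers $\|f\|_J$ increase to a limit $\|f\|$. For every finite non-empty $F\subset\mathcal C$,*
$$\|f\|=\lim_{J\to\infty}\|M_{J,F}f\| .$$

*Proof.* Let $B=\{k_i:0\le i<Q^L\}$. Apart from at most $2Q^L$ points, an interval $I$ is a union of blocks $[Q^Lm,Q^L(m+1))$, with $m$ running over an interval. Averaging first within each block and using (1), we get
$$\|f\|_J\le\|M_{J,B}f\|_{J+L}\le\|f\|_{J+L}.\tag{2}$$
The second inequality holds because $M_{J,B}f$ is an average of translates of $f$. So the increasing limit $\|f\|$ exists, and it inherits the properties of $\|\cdot\|_J$ listed above.

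Now fix $L$ so large that $F\subset B$, and put $c=|F|/|B|$. Then $M_{J,B}f$ equals $c\,M_{J,F}f$ plus a combination of translates of $f$ with non-negative weights summing to $1-c$. By (2),
$$\|f\|_J\ \le\ \|M_{J,B}f\|\ \le\ c\,\|M_{J,F}f\|+(1-c)\|f\|\ \le\ \|f\| .$$
Let $J\to\infty$. Since $c>0$ does not depend on $J$, the lemma follows. ∎

**Lemma 3.** *Let $t_J=\alpha b^J+\beta$, where $\alpha,\beta\in\mathbb R$ are not both rational. Then at most one $t_J$ is rational, and $t_J$ does not tend to $0$ modulo 1.*

*Proof.* Two rational terms would force $\alpha$, and then $\beta$, to be rational.

Suppose that $t_J\equiv\varepsilon_J\pmod 1$ with $\varepsilon_J\to0$. The numbers $\varepsilon_{J+1}-b\varepsilon_J$ tend to $0$ and are all congruent to $(1-b)\beta$ modulo 1, so they are eventually $0$. Thus $\varepsilon_{J+1}=b\varepsilon_J$ for large $J$. As $\varepsilon_J\to0$, this forces $\varepsilon_J=0$ for large $J$, contradicting the first assertion. ∎

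*Proof of Theorem 1.* Let $\ell\ge1$ be the *irrational degree* of $p$, that is, the largest degree of a monomial with an irrational coefficient. Put $f=e(p)$. We prove by induction on $\ell$ that
$$\|f\|=0.\tag{3}$$
This gives $\|f\|_0=0$, and hence the theorem.

Fix $d\in D\setminus\{0\}$. For $h\ge1$ let $u_h=d(1+b+\dots+b^{h-1})\in\mathcal C$, so that $s(u_h)=dh$.

**The case $\ell=1$.** Write $p=p(0,0)+\alpha x+\beta y+r(x,y)$, where $\alpha,\beta$ are not both rational and $qr\in\mathbb Z[x,y]$ for some integer $q\ge1$. By the pigeonhole principle, $z(u_h)\equiv z(u_i)\pmod q$ for some $h<i$. Then $a=u_i-u_h$ lies in $\mathcal C$, and both $a$ and $s(a)=d(i-h)$ are positive multiples of $q$.

Translation by $z(b^Ja)$ therefore leaves $r$ unchanged modulo 1. So it multiplies $f$ by the constant $e(t_J)$, where $t_J=\alpha a\,b^J+\beta s(a)$. Lemma 2 with $F=\{0,a\}$ gives
$$\|f\|=\lim_{J\to\infty}\Bigl|\frac{1+e(t_J)}2\Bigr|\,\|f\| .$$
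By Lemma 3, $|1+e(t_J)|/2$ does not tend to $1$. Hence $\|f\|=0$.

**The case $\ell\ge2$.** Let $P$ be the homogeneous part of $p$ of degree $\ell$. For integers $u,v$, the binomial theorem gives
$$p(x+u,y+v)=p(x,y)+u\,\partial_xP+v\,\partial_yP+R_{u,v}(x,y),\tag{4}$$
where all coefficients of $R_{u,v}$ in degrees $\ge\ell-1$ are rational. Since $P$ has an irrational coefficient, we can fix a monomial of degree $\ell-1$ whose coefficients $\alpha$ in $\partial_xP$ and $\beta$ in $\partial_yP$ are not both rational.

Take $F=\{u_1,\dots,u_H\}$. For distinct $a,a'\in F$, consider the polynomial
$$w\longmapsto p\bigl(w+z(b^Ja)\bigr)-p\bigl(w+z(b^Ja')\bigr).$$
By (4), its coefficients in degrees $\ge\ell$ are rational. Its coefficient on the chosen monomial differs by a rational number from
$$\alpha(a-a')\,b^J+\beta\bigl(s(a)-s(a')\bigr).$$
Both $a-a'$ and $s(a)-s(a')$ are non-zero integers, so by Lemma 3 this number is irrational for all large $J$. The polynomial then has irrational degree exactly $\ell-1$.

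Now expand $|M_{J,F}f|^2$ as an average over the $H^2$ pairs $a,a'\in F$. The $H$ diagonal terms equal $1$. For large $J$, every other term has seminorm $0$ by the induction hypothesis. Thus, for large $J$,
$$\|M_{J,F}f\|^2\le\bigl\||M_{J,F}f|^2\bigr\|\le\frac1H .$$
Lemma 2 gives $\|f\|^2\le1/H$. Since $H$ is arbitrary, (3) follows. ∎

## 3. The ergodic and recurrence theorems

The two corollaries below are proved in [1, §§3, 6] for the intervals $I=[0,N)$. We obtain them for arbitrary intervals. The passage from exponential sums to recurrence is the classical spectral argument; compare [5, 7]. All the information needed about residue classes comes from one more use of Lemma 2.

**Lemma 4.** *Let $\lambda$ be a linear form on $\mathbb Z^2$ with rational coefficients. Then either $\|e(\lambda)\|=0$, or for all large $J$,*
$$\lambda(z(b^Jk))\in\mathbb Z\qquad\text{for every }k\in\mathcal C .$$
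*In the second case, the sequence $e(\lambda(z(k_n)))$ is periodic in $n$.*

*Proof.* Suppose that $\|e(\lambda)\|>0$, and let $d\in D\setminus\{0\}$. Lemma 2 with $F=\{0,d\}$ shows that $\lambda(z(b^jd))\to0$ modulo 1 as $j\to\infty$. These numbers have a common denominator, so they are integers for all large $j$. Summing over the digits of $b^Jk$ gives the displayed assertion. By (1), $e(\lambda(z(k_n)))$ then has period $Q^J$. ∎

**Corollary 5 (mean ergodic theorem).** *Let $U,V$ be commuting unitary operators on a Hilbert space, and let $p_1,p_2$ be integer-valued polynomials on $\mathbb Z^2$. For every vector $\xi$, the averages*
$$\mathbb E_{n\in I}\,U^{p_1(z(k_n))}V^{p_2(z(k_n))}\xi$$
*converge in norm as $|I|\to\infty$.*

*Proof.* First, $\mathbb E_{n\in I}\,e(p(z(k_n)))$ converges for every $p\in\mathbb R[x,y]$. Indeed, if Theorem 1 does not apply, then $e(p)$ is periodic modulo some $q$ in both variables. It is then a finite linear combination of functions $e(\lambda)$ with $\lambda$ a rational linear form, and Lemma 4 gives convergence for each of these.

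It follows that the functions
$$G_I(\theta_1,\theta_2)=\mathbb E_{n\in I}\,e\bigl((\theta_1p_1+\theta_2p_2)(z(k_n))\bigr)$$
converge pointwise on $(\mathbb R/\mathbb Z)^2$. They are bounded by $1$. By the spectral theorem, the squared distance between the averages over $I$ and $I'$ is $\int|G_I-G_{I'}|^2\,d\nu_\xi$, where $\nu_\xi$ is a finite measure. This tends to $0$ by dominated convergence. ∎

Write $d^*$ for upper Banach density.

**Corollary 6 (recurrence).** *Let $p$ be a non-constant integer-valued polynomial in one variable with $p(0)=0$.*

*(a) If $A\subset\mathbb Z$ and $d^*(A)>0$, then*
$$\liminf_{|I|\to\infty}\ \mathbb E_{n\in I}\,d^*\bigl(A\cap(A-p(k_n))\bigr)>0 .$$

*(b) The set $H_p=\{|p(k)|:k\in\mathcal C\}\setminus\{0\}$ is intersective: a subset of $\{1,\dots,N\}$ with no difference in $H_p$ has $o(N)$ elements.*

The terms in (a) lie in $[0,1]$. So if the lower limit is $2c$, the indices $n$ whose term exceeds $c$ have lower density at least $c$, and they have bounded gaps.

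*Proof.* **Step 1: multiples of $q$.** Fix $q\ge1$, and take $J$ large enough for Lemma 4 to apply to all the forms $jx/q$ with $0\le j<q$. In the identity
$$\mathbb E_{m\in I}\,\mathbf 1_{q\mid b^Jk_m}=\frac1q\sum_{j=0}^{q-1}\mathbb E_{m\in I}\,e(jb^Jk_m/q),$$
each average on the right either tends to $0$ or equals $1$, and the one with $j=0$ equals $1$. Since $b^Jk_m=k_{Q^Jm}$, we obtain
$$\liminf_{|I|\to\infty}\mathbb E_{n\in I}\,\mathbf 1_{q\mid k_n}\ \ge\ \frac1{qQ^J}>0.\tag{5}$$

**Step 2: a measure.** Suppose that $A_i\subset\{1,\dots,N_i\}$, with $N_i\to\infty$ and $|A_i|/N_i\to\delta>0$. The measures
$$d\nu_i=\frac1{N_i}\Bigl|\sum_{a\in A_i}e(a\theta)\Bigr|^2d\theta$$
on $\mathbb R/\mathbb Z$ have mass at most $1$. Pass to a subsequence along which they converge weakly to a measure $\nu$. Then for each integer $m$,
$$\gamma(m):=\int e(m\theta)\,d\nu=\lim_i\frac{|A_i\cap(A_i-m)|}{N_i}\ge0 .$$
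On the arc $|\theta|\le1/(6N_i)$, the sum defining $\nu_i$ has real part at least $|A_i|/2$. So this arc has $\nu_i$-mass at least $|A_i|^2/(12N_i^2)$. The arcs shrink to $0$, and therefore $\nu(\{0\})\ge\delta^2/12>0$.

**Step 3: positivity.** Choose an integer $t\ge1$ such that the rational points $\theta$ with $t\theta\notin\mathbb Z$ have total $\nu$-mass at most $\nu(\{0\})/2$. Let $q$ be $t$ times a common denominator of the coefficients of $p$. Since $p(0)=0$, the condition $q\mid k$ implies $t\mid p(k)$. Put
$$G_I(\theta)=\mathbb E_{n\in I}\,\mathbf 1_{q\mid k_n}\,e(\theta p(k_n))=\frac1q\sum_{j=0}^{q-1}\mathbb E_{n\in I}\,e\bigl(\theta p(k_n)+jk_n/q\bigr).$$
We always have $|G_I(\theta)|\le G_I(0)$, and $G_I(\theta)=G_I(0)$ when $t\theta\in\mathbb Z$. For irrational $\theta$, Theorem 1 gives $G_I(\theta)\to0$. Using $\gamma\ge0$ and dominated convergence, we get
$$\mathbb E_{n\in I}\,\gamma(p(k_n))\ \ge\ \int G_I\,d\nu\ \ge\ \tfrac12\,\nu(\{0\})\,G_I(0)-o(1).$$
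By (5),
$$\liminf_{|I|\to\infty}\mathbb E_{n\in I}\,\gamma(p(k_n))>0.\tag{6}$$

For (a), choose intervals along which $A$ has density $d^*(A)$. Let $A_i$ be the part of $A$ in the $i$th interval, translated into $\{1,\dots,N_i\}$. Then $\gamma(m)\le d^*(A\cap(A-m))$ for every $m$, and (6) proves (a).

If (b) failed, we could choose the $A_i$ with no difference in $H_p$. Then $\gamma(p(k_n))=0$ for all but the finitely many $n$ with $p(k_n)=0$, contradicting (6). ∎

**Remark.** The positivity in (5) is also proved in [2], by a different argument. Lemma 4 and Fourier inversion show further that the frequency of each residue class along $(k_n,s(k_n))$ converges uniformly over intervals. This corrects a passing remark in [2, §2] that the convergence for $k_n$ is not uniform.
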